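\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

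\begin{document}

\title[Echo cascades by contraction]{A Short Proof of Sobolev Norm Divergence\\ by Plasma Echoes at the Gevrey-3 Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo recently constructed solutions of the Vlasov--Poisson system near a Penrose-stable equilibrium whose data have size $O(\epsilon)$ in a Gevrey-3 norm of radius $\epsilon^{1/3}$, and whose profile converges in $H^{18}$ while its $H^{1000}$ norm tends to infinity. We give a short, self-contained proof of this theorem, with the same hypotheses and conclusions. The original argument controls each echo cascade by a Taylor expansion whose order grows with the frequency. We replace the expansion by a contraction argument based on two time-dependent analytic weights. The linear cascade is small in the first weight, the forced linearized equation is boundedly solvable in the second, and the nonlinearity maps the first into the second.
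\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\T=\R/2\pi\Z$. A neutral perturbation $h(t,x,v)$ of an equilibrium $f^0(v)$ of the Vlasov--Poisson system on $\T^3\times\R^3$ obeys
\[
\pa_th+v\cdot\nabla_xh+E\cdot\nabla_v(f^0+h)=0,\qquad E=\nabla_x\Delta_x^{-1}\rho,\qquad \rho=\int_{\R^3}h\,dv,
\]
where neutral means $\iint h\,dx\,dv=0$. We work with the profile $f(t,z,v)=h(t,z+tv,v)$, for which the system reads
\begin{equation}\label{VP}
\pa_tf+E(t,z+tv)\cdot(\nabla_v-t\nabla_z)(f^0+f)=0,\qquad
\rho(t,x)=\int_{\R^3}f(t,x-tv,v)\,dv .
\end{equation}

\subsection{Landau damping and plasma echoes}

The linear theory of \eqref{VP} goes back to Landau \cite{Landau} and Penrose \cite{Penrose}. Mouhot and Villani \cite{MV} proved that small analytic perturbations of a stable equilibrium damp and scatter. They also singled out chains of plasma echoes as the likely obstruction beyond Gevrey-3. Damping was extended to all Gevrey classes of order less than $3$ in \cite{BMM,GNR}, and to the endpoint in \cite{IPWW}.

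In the other direction, Bedrossian \cite{Bed} produced nonlinear solutions with arbitrarily long finite echo chains. Zillinger \cite{Zil} linearized around a travelling wave, with $f^0=0$, and superposed infinitely many chains. His Gevrey-3 solutions converge in one Sobolev space and diverge in a higher one. Luo \cite{Luo} obtained this behavior for the nonlinear equation near a fixed stable equilibrium. For echo growth in the presence of weak collisions, see \cite{ZZ}.

Our aim is to give a simpler proof of the main theorem of \cite{Luo}. No result of the papers above is used. We rely only on elementary complex analysis, the Paley--Wiener theorem, Agmon's inequality, and the energy estimate for linear transport equations.

\subsection{Main result}

Put $\mathcal Ff^0(\xi)=\int f^0e^{-i\xi\cdot v}dv$. As in \cite{Luo}, we assume that for some $0<\theta<\frac12$,
\begin{equation}\label{Pen}
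\begin{gathered}
|\mathcal Ff^0(\xi)|+|\nabla\mathcal Ff^0(\xi)|\le\theta^{-2}e^{-2|\xi|},\qquad f^0(v)\ge\theta e^{-|v|^2/2},\\
\inf_{\substack{n\in\Z^3\setminus\{0\}\\ \Im\omega\ge-|n|/2}}\Big|1+\int_0^\infty t\,\mathcal Ff^0(nt)e^{it\omega}dt\Big|\ge\theta,\qquad
\sum_{|\alpha|\le2}\|e^{2\jb\nabla}(v^\alpha f^0)\|_{L^2_v}^2\le\theta^{-4}.
\end{gathered}
\end{equation}
The relevant norms are
\[
\|g\|_{\cX^m}^2=\sum_{|\alpha|\le2}\|\jb\nabla^m(v^\alpha g)\|_{L^2_{z,v}}^2,\qquad
\|g\|_{X_*}^2=\sum_{|\alpha|\le2}\|\jb\nabla^3e^{\jb{\epsilon\nabla}^{1/3}}(v^\alpha g)\|_{L^2_{z,v}}^2 .
\]

\begin{thm}[{\cite[Theorem 1.1]{Luo}}]\label{main}
Assume \eqref{Pen}. There are $\epsilon_{\rm th}(\theta)>0$ and $C(\theta)$ with the following property. If $0<\epsilon<\epsilon_{\rm th}$, then \eqref{VP} has a real, neutral solution $f$ on $[0,\infty)$ such that
\begin{enumerate}[\rm(a)]
\item $f\in C^1([0,R];\cX^m)$ for all $R$ and $m$, and $f^0+f\ge0$;
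\item $\|f(0)\|_{X_*}\le C(\theta)\epsilon$;
\item as $t\to\infty$, $f(t)$ converges in $\cX^{18}$ to a profile $f_\infty$, and $\|\rho(t)\|_{H^{10}}+\|E(t)\|_{H^{11}}\to0$;
\item $\|\jb\nabla^{1000}f(t)\|_{L^2_{z,v}}\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (a) contains the regularity $C([0,R];\cX^{20})\cap C^1([0,R];\cX^{17})$ stated in \cite{Luo}, and it shows that the norm in (d) is finite at each time. The proof gives (d) with $169$ in place of $1000$.
\end{rmk}

\subsection{The echo balance and what is new}

Around a wave of amplitude $\epsilon$, a packet at frequency $(k,\eta)$ produces a density near time $\eta/k$. This density excites the frequency $(k-1,\eta)$, with gain
\[
\Lambda_k=\epsilon\eta/k^3 .
\]
Starting from $k\simeq(\epsilon\eta)^{1/3}$, the total gain is $e^{c(\epsilon\eta)^{1/3}}$. The difficulty is that the harmonics created by the nonlinearity are amplified too. The second harmonic $(2k,2\eta)$ takes two steps while the packet takes one, and each of them gains $\Lambda_k/4$.

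In \cite{Luo} the harmonics are followed one at a time. The solution is expanded in the amplitude of the packet to order $\eta^{10}$, following an idea of Deng and Masmoudi \cite{DM}. Each term is split by frequency, each piece is traced through its own forced echo chain, and the result is compared with a power of an envelope for the first term. The remainder is then estimated separately.

We use the gap between $\Lambda_k$ and $\Lambda_k/4$ directly. For $j=1,2$ consider
\[
w_j(t,\zeta)=\exp\big(\lambda(t)\max\{|\zeta|,j\eta\}\big),
\]
where $\zeta$ is the frequency and $e^{\eta\lambda(t)}$ drops by the intermediate factor $\Lambda_k/2$ during the $k$th step. These weights have three properties.
\begin{enumerate}[(i)]
\item The chain grows faster than $w_1$ decays. Its $w_1$-norm is therefore controlled by its \emph{final} size.
\item At every frequency, $w_2$ decays faster than echoes can amplify. The forced linearized equation is therefore solved in the $w_2$-norm by a Neumann series.
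\item We have $w_2(t,\zeta+\zeta')\le w_1(t,\zeta)w_1(t,\zeta')$, so the nonlinearity maps the $w_1$-norm into the $w_2$-norm.
\end{enumerate}
A single contraction on an infinite time interval then shows that the nonlinear correction is quadratic in the final size of the chain, up to a fixed power of $\eta$. This replaces the Taylor expansion, the analysis of forced chains, the envelope comparison and the weighted energy estimates of \cite{Luo}.

The other ingredients have clear precedents. From \cite{Luo} we keep the insertion of cascades at separated scales, the description of the chain by a recursion in the velocity variable, and the concentration of the packet where the wave is largest. That harmonics grow more slowly than powers of the packet is also the point of the envelope comparison there. Time-dependent weights matched to an echo cascade come from \cite{BM,Bed}. The paper \cite{Bed} already measures the error in a stronger norm than the approximate solution, and prescribes the packet at a positive time. Band-limited waves as exact solutions come from \cite{Zil}; they spare us a wave operator. Our pointwise Fourier estimates and resolvent bound are in the spirit of \cite{GNR}. The backward fixed point along characteristics is in the spirit of \cite{CM,HV}.

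\subsection{Strategy of the proof}

We start from an explicit wave with no electric field and repeat the following steps.

\smallskip\noindent\emph{Step 1: the linear chain.} Around the final state of the current solution, a finite recursion gives an approximate echo chain at a very large frequency $\eta$. We normalize it to have final size $\eta^{-40}$.

\smallskip\noindent\emph{Step 2: forward evolution.} We add the first packet of the chain to the solution at time $T\simeq\eta^{2/5}$. The contraction described above continues the solution to $[T,\infty)$.

\smallskip\noindent\emph{Step 3: backward evolution.} Before time $T$ the packet creates a density of size $e^{-c\eta}$. A crude Gronwall bound $e^{CT^2}$ is thus enough to return to time $0$.

\smallskip\noindent
In the limit, $f_\infty$ has Fourier coefficients of polynomial size at arbitrarily high frequencies. Hence $f_\infty\notin H^{1000}$, and (d) follows from Fatou's lemma.

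\subsection{Notation and conventions}

Our solutions depend only on the first spatial coordinate, which we now call $z$ or $x\in\T$. We write $v=(v_1,v')$ and $F=f^0+f$. Then \eqref{VP} becomes
\begin{equation}\label{VP1}
\pa_tF+E(t,z+tv_1)(\pa_{v_1}-t\pa_z)F=0,\qquad \pa_xE=\rho=\int_{\R^3}(F-f^0)(t,x-tv_1,v)\,dv,
\end{equation}
with $\int_\T E\,dx=0$. The characteristics solve
\begin{equation}\label{char}
\dot z=-tE(t,z+tv_1),\qquad \dot v_1=E(t,z+tv_1),\qquad \dot v'=0 .
\end{equation}
Their flow $\Phi_{t,s}$ from time $t$ to time $s$ preserves measure, and $F(t)=F(s)\circ\Phi_{t,s}$.

For $\zeta=(k,\xi)\in\Z\times\R$ we set
\[
\wh F(\zeta)=\frac1{2\pi}\int_{\T\times\R^3}Fe^{-ikz-i\xi v_1}\,dz\,dv .
\]
This transform sees only the marginal $\int F\,dv'$. The Fourier coefficients of the density are $\wh\rho(t,k)=\wh F(t,k,kt)$ for $k\ne0$. We put $\mu(\xi)=\mathcal Ff^0(\xi,0,0)$, and $\wh b(\xi)=\int be^{-i\xi v}dv$ for a function $b$ on $\R$. We write $|\cdot|$ for the Euclidean norm and $\jb\zeta=(1+|\zeta|^2)^{1/2}$.

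For $0<r\le\frac12$, let $\Omega_r$ be the set of $(z,v)\in\C\times\C^3$ whose four imaginary parts lie in $(-r,r)$. If $h$ is holomorphic there and $2\pi$-periodic in $z$, set
\[
\|h\|_{\Omega_r}^2=\sum_{n\in\Z^3}\jb n^4\sup\big\{|h(z,v)|^2:(z,v)\in\Omega_r,\ \Re v\in n+[0,1]^3\big\}.
\]
The elementary properties of this norm are listed in Lemma \ref{strip}.

Constants in $\ls$ are absolute, and $C_\theta$ depends only on $\theta$. We always assume that $\epsilon$ is below a threshold depending only on $\theta$.

\subsection{The single-cascade step}

Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$ such that $\varphi(v)=\int\chi(\xi)e^{i\xi v}d\xi$ is nonnegative. One can take for $\chi$ the convolution square of an even bump function. Let $\phi(v')=\pi^{-1}e^{-|v'|^2}$, and define the wave
\begin{equation}\label{wave}
F_*=(1-c_*\epsilon)f^0+\epsilon\Big[\frac1\pi\varphi(v_1)\big(1+\cos(z-v_1)\big)+\sech v_1\Big]\phi(v').
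\end{equation}
The constant $0<c_*\le C_\theta$ is chosen to make $F_*-f^0$ neutral. The nonzero modes are $\wh F_*(\pm1,\xi)=\epsilon\chi(\xi\pm1)$. They vanish at $\xi=\pm t$ for $t\ge0$, so $F_*$ is a constant solution of \eqref{VP1} with $\rho=0$. By Lemma \ref{strip},
\begin{equation}\label{wavesize}
\|F_*-f^0\|_{X_*}\ls\|F_*-f^0\|_{\Omega_{1/2}}\le C_\theta\epsilon .
\end{equation}

We call a real solution $F$ of \eqref{VP1} on $[0,\infty)$, with $F-f^0$ neutral, \emph{admissible} if it satisfies three conditions.
\begin{enumerate}[({A}1)]
\item For some $\kappa_0>0$, the quantities $\|F(0)\|_{\Omega_{\kappa_0}}$ and $\sup_{t,k}e^{\kappa_0|(k,kt)|}|\wh\rho(t,k)|$ are finite, and $F(0)\ge\kappa_0\sech(v_1)\phi(v')$.
\item $\|\rho\|_*:=\sup_{t,k}\jb{k,kt}^{30}|\wh\rho(t,k)|<\epsilon$.
\item $\sum_k\int\jb\zeta\,|\wh F(\infty,\zeta)-\wh F_*(\zeta)|\,d\xi<\epsilon/100$.
\end{enumerate}
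The wave $F_*$ is admissible. The limit $F(\infty)$ in (A3) is provided by the next lemma, which is proved in the appendix.

\begin{lem}\label{back}
Assume {\rm(A1)} and {\rm(A2)}. There are a function $F(\infty)$ and a constant $C$ such that, for all sufficiently small $\kappa>0$ and all $t\ge0$,
\begin{gather}
|E(t,x)|+|\pa_xE(t,x)|\le\tfrac12(1+t)^{-4}\qquad\text{for }|\Im x|<\kappa(1+t),\label{backE}\\
\|F(t)\|_{\Omega_{3\kappa}}+e^{\kappa t}\|F(t)-F(\infty)\|_{\Omega_{3\kappa}}\le C,\qquad F(t)\ge C^{-1}\sech(v_1)\phi(v').\label{backF}
\end{gather}
\end{lem}

\begin{prop}[One cascade]\label{step}
Let $\ul F$ be admissible, with density $\ul\rho$. For every large integer $K$ there are an admissible solution $F_K$, with density $\rho_K$, and a number $\xi_K$ such that, as $K\to\infty$,
\begin{enumerate}[\rm(i)]
\item $\|F_K(0)-\ul F(0)\|_{X_*}\to0$;
\item $\|\rho_K-\ul\rho\|_*\to0$, and $\rho_K\to\ul\rho$ in $C([0,R];C^m(\T))$ for all $R$ and $m$;
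\item $\sup_\zeta\jb\zeta^6|\wh F_K(\infty,\zeta)-\wh{\ul F}(\infty,\zeta)|\to0$;
\item $\xi_K\to\infty$ and $|\wh F_K(\infty,0,\xi_K)|>\xi_K^{-42}$.
\end{enumerate}
\end{prop}

\subsection{Organization of the paper}

Section 2 introduces the weights and proves the linear and quadratic estimates. Section 3 builds the linear chain. Section 4 proves Proposition \ref{step}, and Section 5 deduces Theorem \ref{main}. The appendix contains routine facts about holomorphic functions and characteristics.

\section{Weighted estimates for the Duhamel operator}

In Sections 2--4 we fix an admissible solution $\ul F$ and write $G(\zeta)=\wh{\ul F}(\infty,\zeta)$. By Lemmas \ref{back} and \ref{strip}, (A3) and dominated convergence, we can fix $\kappa\le\frac1{10}$ so that \eqref{backE} and \eqref{backF} hold for $\ul F$, and
\begin{equation}\label{G}
|G(\zeta)|\le Ce^{-3\kappa|\zeta|},\qquad \int|\xi|e^{2\kappa|\xi|}|G(0,\xi)-\mu(\xi)|\,d\xi\le C_\theta\epsilon .
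\end{equation}
The constants $C,c>0$ may depend on $\ul F$ and $\epsilon$, but not on $K$. We take $K$ as large as needed, and $o(1)$ refers to $K\to\infty$, uniformly in all other variables.

\subsection{Scales, weights and norms}

Set
\[
\eta=\frac{16K^3}\epsilon,\qquad S=\frac\eta K=\frac{16K^2}{\epsilon},\qquad T=\lceil\eta^{2/5}\rceil .
\]
The packet will be inserted at time $T$ and will first resonate at time $S$. Note that $K\log\eta\ll T\ll\eta^{1/2}\ll S$.

A \emph{density} is a continuous function $a(t,k)$ of $t\ge T$ and $k\in\Z\setminus\{0\}$. A \emph{profile} is a continuous function $u(t,\zeta)$ of $t\ge T$ and $\zeta\in\Z\times\R$. A function of $\zeta$ alone is viewed as a profile constant in time. Define $\Tr u(t,k)=u(t,k,kt)$ and
\[
B(a,u)(t,\zeta)=-\sum_{l\ne0}\int_T^ta(s,l)\,\frac{\xi-ks}{l}\,u(s,\zeta-\zeta')\,ds,\qquad \zeta'=(l,ls).
\]
For $t\ge T$, the Fourier transform of \eqref{VP1} is
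\begin{equation}\label{duh}
\wh F=\wh F(T)+B(\wh\rho,\wh F),\qquad \wh\rho=\Tr\wh F .
\end{equation}
We always write $d=|\zeta-\zeta'|$. We shall use repeatedly that
\begin{equation}\label{id}
\xi-ks=(\xi-ls)+(l-k)s,\qquad |\xi-ks|\le(1+|s|)d ,
\end{equation}
and that $\sum_{l\ne0}\int H(\zeta-\zeta')|l|\,ds\le\sum_m\int H(m,\xi')\,d\xi'$ for $H\ge0$.

For $t\ge T$ and $j=1,2$, put
\begin{gather*}
\lambda(t)=\frac1\eta\Big(1+\frac1t\Big)+\int_{\max\{t,S\}}^\infty\frac{3\log(2\tau/S)}{\tau^2}\,d\tau,\qquad
\beta(t)=\exp\big((\sqrt S-\sqrt t)_+\big),\\
w_j(t,\zeta)=\exp\big(\lambda(t)\max\{|\zeta|,j\eta\}\big),\qquad W=\beta w_2 .
\end{gather*}
The factor $\beta$ absorbs the echoes that take place before time $S$. We use the Banach spaces with norms
\begin{gather*}
\|a\|_{\cD_j}=\sup_{t,k}\jb{k,kt}^7\beta(t)w_j(t,k,kt)|a(t,k)|,\\
\|u\|_{\cP}=\sup_{t,\zeta}\jb\zeta^6w_1(t,\zeta)|u(t,\zeta)|,\qquad
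\|u\|_{\cY}=\|u\|_\cP+\|\Tr u\|_{\cD_2}.
\end{gather*}
Clearly $\|a\|_{\cD_1}\le\|a\|_{\cD_2}$. Integration gives
\begin{equation}\label{lam}
\eta\lambda(\eta/k)=1+\frac k\eta+3k\log\frac{2eK}k\qquad(1\le k\le K).
\end{equation}
Since $5<3\log(2e)<6$, we have $\eta\lambda(S)\ge5K$ and $1/\eta\le\lambda(t)\le6/S$. Also $\sqrt S\le CK$. Hence, for $T\le s\le t$,
\begin{gather}
w_2(s,\zeta)\le w_1(s,\zeta')\,w_1(s,\zeta-\zeta'),\qquad w_j(s,\zeta)\le e^{6d/S}w_j(s,\zeta'),\label{sub}\\
\frac{W(t,\zeta)}{W(s,\zeta)}\le\exp\Big(-\frac{|\zeta|}\eta\Big(\frac1s-\frac1t\Big)\Big),\label{CK}\\
\jb\zeta^7W(t,\zeta)\le e^{CK+7|\zeta|/S}.\label{crude}
\end{gather}

\subsection{The echo kernel}

The next lemma says that $W$ beats every echo by a factor of two.

\begin{lem}\label{kernel}
Let $k,l\ne0$, $T\le s\le t$, $\zeta=(k,kt)$, and
\[
\Gamma=\frac{|k|(t-s)}{l^2}\,\frac{W(t,\zeta)}{W(s,\zeta)} .
\]
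If $k=l$, then $\Gamma\le d$. If $d\ge\sqrt s$, then $\Gamma\le2d^3$. In the remaining case, $kl>0$, $|l|>|k|$, and
\[
\Gamma\le(1+o(1))\frac{|l-k|}{2\epsilon}.
\]
In particular, $\Gamma\le C\jb d^3$ in all cases.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{rate}
-\pa_\tau\log W(\tau,\zeta)\ge\frac x{\tau^2}\log\frac{2\epsilon\tau^3}{x^2}\qquad\text{for }0<x\le|\zeta|,\quad T\le\tau\ne S .
\end{equation}
The function $x\log(A/x^2)$ increases up to $x=\sqrt A/e$, where it attains its maximum $2\sqrt A/e$. We take $A=2\epsilon\tau^3=4\eta^2(2\tau/S)^3$. For $\tau<S$, the right side of \eqref{rate} is at most
\[
\frac2e\sqrt{\frac{2\epsilon}\tau}\le\frac1{2\sqrt\tau}=-\pa_\tau\log\beta .
\]
For $\tau>S$ we have $\sqrt A/e>2\eta$, because $8>e^2$. Therefore
\[
x\log\frac A{x^2}\le\max\{x,2\eta\}\log\frac A{4\eta^2}=3\max\{x,2\eta\}\log\frac{2\tau}S .
\]
This proves \eqref{rate}.

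The first two cases of the lemma follow from \eqref{id} and the monotonicity of $W$. Let $k\ne l$ and $d<\sqrt s$. Then $|kt-ls|<s$, so $kl>0$. By \eqref{id}, $k(t-s)$ has the sign of $l-k$, so $|l|>|k|$. Moreover $y=|k|(t-s)/s$ differs from $|l-k|\ge1$ by at most $s^{-1/2}$.

Put $Q=2\epsilon s^3/(kt)^2$, so that $Q\le s$. Integrating \eqref{rate} over $[s,t]$ with $x=|k|t$ gives
\[
\frac{W(t,\zeta)}{W(s,\zeta)}\le\min\{1,Q^{-y}\}\le Q^{-1}s^{1/\sqrt s}.
\]
Thus $\Gamma\le\frac y{2\epsilon}\big(\frac{kt}{ls}\big)^2s^{1/\sqrt s}$. The last two factors are $1+o(1)$, since $s\ge T$.
\end{proof}

\subsection{The forced linearized equation}

Write $\cK a=\Tr B(a,G)$.

\begin{prop}\label{linear}
The operator $I-\cK$ is invertible on $\cD_2$, and its inverse has norm at most $C_\theta$. Moreover,
\begin{equation}\label{linP}
\|B(a,G)\|_\cP\le C\|a\|_{\cD_1}.
\end{equation}
\end{prop}

\begin{proof}
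By \eqref{id} and \eqref{sub},
\[
\jb\zeta^6w_1(t,\zeta)|\xi-ks|\ls\jb d^7e^{6d/S}\jb{\zeta'}^7w_1(s,\zeta').
\]
Together with \eqref{G}, this proves \eqref{linP}.

Let $[a]_k$ denote the supremum defining $\|a\|_{\cD_2}$, with $k$ fixed. Since $|\zeta'|\ge T$, \eqref{sub} gives
\begin{equation}\label{ratio}
\jb\zeta^7W(s,\zeta)\le e^{8d/T}\jb{\zeta'}^7W(s,\zeta').
\end{equation}
Split $\cK=\cK_0+\cK_1$ according to $G=\wh{f^0}+(G-\wh{f^0})$.

\smallskip\noindent\emph{Step 1: the equilibrium.} On the mode $k$ we have $\cK_0a=-M_k*a$, where $M_k(t)=t\mu(kt)\mathbf 1_{t>0}$ and $a$ is extended by zero to $t<T$. The transform $\widetilde M_k(\omega)=\int M_ke^{it\omega}dt$ lies in the Hardy space $H^2$ of the half-plane $\Im\omega>-|k|/2$. There $|1+\widetilde M_k|\ge\theta$ by \eqref{Pen}. By the Paley--Wiener theorem, $\widetilde M_k/(1+\widetilde M_k)$ is the transform of a function $R_k$ supported in $[0,\infty)$, with
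\[
\|e^{|k|t/2}R_k\|_{L^2}\le\theta^{-1}\|e^{|k|t/2}M_k\|_{L^2}\le C_\theta|k|^{-3/2}.
\]
Hence $\int e^{|k|t/4}|R_k|\,dt\le C_\theta k^{-2}$. Since $(I-\cK_0)^{-1}a=a-R_k*a$, \eqref{ratio} yields
\begin{equation}\label{K0}
[(I-\cK_0)^{-1}a]_k\le(1+C_\theta k^{-2})[a]_k .
\end{equation}

\smallskip\noindent\emph{Step 2: the echoes.} By \eqref{ratio},
\[
[\cK_1a]_k\le\sup_t\sum_{l\ne0}[a]_l\int_T^t\Gamma\,e^{8d/T}\,|(G-\wh{f^0})(\zeta-\zeta')|\,|l|\,ds .
\]
We use the three cases of Lemma \ref{kernel}. By \eqref{G}, the first contributes at most $C_\theta\epsilon\|a\|_{\cD_2}$ and the second $o(1)\|a\|_{\cD_2}$. In the third, $k-l$ has the sign opposite to that of $k$. For either sign, (A3) gives $\sum_{m\ge1}m\int|G(\pm m,\xi)|\,d\xi\le1.01\epsilon$. By dominated convergence, we conclude that
\begin{equation}\label{K1}
[\cK_1a]_k\le0.51\sup_{|l|>|k|}[a]_l+(C_\theta\epsilon+o(1))\|a\|_{\cD_2}.
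\end{equation}

\smallskip\noindent\emph{Step 3: the Neumann series.} Let $\gamma_k=\prod_{1\le j<|k|}(1+C_\theta j^{-2})$, with the constant from \eqref{K0}. These numbers lie between $1$ and a constant depending only on $\theta$, and $\gamma_k(1+C_\theta k^{-2})\le\gamma_l$ for $|l|>|k|$. In the equivalent norm $\sup_k\gamma_k[a]_k$, the operator $(I-\cK_0)^{-1}\cK_1$ therefore has norm at most $0.51+C_\theta\epsilon+o(1)\le\frac34$. It remains to write $I-\cK=(I-\cK_0)\big(I-(I-\cK_0)^{-1}\cK_1\big)$.
\end{proof}

\subsection{The quadratic term}

\begin{prop}\label{bilinear}
We have $\|B(a,u)\|_\cY\le C\eta^2\|a\|_{\cD_1}\|u\|_\cP$.
\end{prop}

\begin{proof}
Let both norms on the right equal $1$. By the first inequality in \eqref{sub},
\[
W(t,\zeta)|B(a,u)(t,\zeta)|\le\sum_{l\ne0}\int_T^t\frac{|\xi-ks|}{|l|}\,\frac{W(t,\zeta)}{W(s,\zeta)}\,\frac{ds}{\jb{\zeta'}^7\jb d^6}.
\]
As $w_1\le W$, it suffices to bound the right side by $C\eta^2\jb\zeta^{-6}$ in general, and by $C\eta^2\jb\zeta^{-7}$ when $\xi=kt$ and $k\ne0$.

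\smallskip\noindent\emph{The region $|\zeta'|\ge|\zeta|/2$.} By \eqref{id}, $|\xi-ks|\le2\jb{\zeta'}d$. So this region contributes $\ls\jb\zeta^{-6}\sum_l\int\jb d^{-5}ds\ls\jb\zeta^{-6}$. When $\xi=kt$, Lemma \ref{kernel} gives instead the bound
\[
C\jb\zeta^{-7}\sum_l\int\jb d^{-3}|l|\,ds\le C\jb\zeta^{-7}.
\]

\smallskip\noindent\emph{The region $|\zeta'|<|\zeta|/2$.} Here $\jb d^{-6}\ls\jb\zeta^{-6}$ and $\sum_l\jb{\zeta'}^{-7}\ls s^{-7}$. Use \eqref{CK} and the variable $y=\frac1s-\frac1t$, for which $|ds|=s^2|dy|$. In general $|\xi-ks|\le2s|\zeta|$, and the contribution is
\[
\ls\jb\zeta^{-6}\int_0^\infty|\zeta|e^{-|\zeta|y/\eta}dy=\eta\jb\zeta^{-6}.
\]
When $\xi=kt$ we have $|\xi-ks|\le s|\zeta|y$, and the contribution is
\[
\ls\jb\zeta^{-6}\int_0^\infty|\zeta|ye^{-|\zeta|y/\eta}dy\ls\eta^2\jb\zeta^{-7}.\qedhere
\]
\end{proof}

\section{The linear echo chain}

This section constructs an approximate solution of the linearized density equation, and shows that its $\cD_1$ norm is controlled by its final size. Until \eqref{packet}, the variable $v$ is one-dimensional.

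\subsection{A recursion in the velocity variable}

Define
\[
G_m(v)=\int G(m,\xi)e^{i\xi v}d\xi,\qquad Z_0=1,\qquad Z_k(v)=1+\frac1{k^2}\int_0^\infty\xi G(0,\xi)e^{i\xi v}d\xi\quad(k\ge1).
\]
On the strip $|\Im v|\le2\kappa$, \eqref{G} and \eqref{Pen} with $\omega=kv$ give
\begin{equation}\label{Z}
\sum_m\big(|m|\sup|G_m|+\sup|G_m'|\big)\le C,\qquad \frac\theta2\le|Z_k|\le1+\frac{C_\theta}{(k+1)^2}.
\end{equation}
On the real line, (A3) gives
\begin{equation}\label{near}
\|G_{-1}-\epsilon\varphi e^{iv}\|_{L^\infty}+\sum_{m\ge2}m\|G_{-m}\|_{L^\infty}\le\frac\epsilon{100}.
\end{equation}
Let $\psi(v)=e^{i\eta v}\sech^Tv$. Define $b_K=\psi/Z_K$ and, for $k=K-1,\dots,0$,
\begin{equation}\label{rec}
Z_kb_k=i\sum_{l=k+1}^K\Big(\frac{l-k}{l^3}\,G_{k-l}\,b_l'+\frac1{l^2}\,G_{k-l}'\,b_l\Big).
\end{equation}
Put $P_k=\|b_k\|_{L^2(\R)}$.

\begin{lem}\label{chain}
For $0\le k\le K$ and real $\xi$,
\begin{equation}\label{loc}
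|\wh\psi(\xi)|+|\wh b_k(\xi)|\le e^{T-\kappa|\xi-\eta|},\qquad P_k\ge\eta^{-1},\qquad \|b_k\|_{L^1}\le2P_k .
\end{equation}
For $1\le k\le K$,
\begin{equation}\label{gain}
e^{\eta\lambda(\eta/k)}P_k\le CP_0 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: localization.} Write $b_k=p_k\psi$. We claim that $|p_k|\le\eta^{2(K-k+1)}$ on the strip $|\Im v|\le2\kappa-(K-k)/\eta$. This is clear for $k=K$. Suppose it holds for all $l>k$. Since $|\psi'/\psi|\le2\eta$, Cauchy's estimate on discs of radius $1/\eta$ gives $|b_l'/\psi|\le3\eta^{2(K-k)+1}$ on the $k$th strip. Then \eqref{Z} and \eqref{rec} give $|p_k|\le C\eta^{2(K-k)+1}$, which proves the claim.

In particular, $|b_k|\le\eta^{2K+2}|\psi|$ for $|\Im v|\le\kappa$. We have
\begin{equation}\label{sech}
|\sech v|\le\frac{\sech(\Re v)}{\cos(\Im v)}\le2\sech(\Re v)\qquad(|\Im v|\le1).
\end{equation}
Shifting the contour to $\Im v=\pm\kappa$ and using $K\log\eta=o(T)$, we obtain the first bound in \eqref{loc}. For the same reason, for each fixed $r>0$, the $L^1$ and $L^2$ norms of $b_k$ on $\{|v|\ge r\}$ are exponentially small in $T$.

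Recall that $\varphi$ is bounded and continuous, with $\varphi(0)=1$. It follows that, whenever $P_l\ge\eta^{-1}$,
\begin{equation}\label{conc}
\|b_l\|_{L^1}\le2P_l,\qquad \|(1-\varphi)b_l\|_{L^2}=o(1)P_l,\qquad \|b_l'-i\eta b_l\|_{L^2}\le2\eta^{1/2}P_l .
\end{equation}
For the last bound, use Plancherel's identity and split at $|\xi-\eta|=\eta^{1/2}$.

\smallskip\noindent\emph{Step 2: growth.} We have $P_K\ge cT^{-1/4}\ge\eta^{-1}$. Suppose that $P_{k+1}\ge\dots\ge P_K$. By \eqref{Z} and \eqref{conc}, the right side of \eqref{rec} equals
\[
-\eta\sum_{l=k+1}^K\frac{l-k}{l^3}G_{k-l}b_l
\]
up to an error of $L^2$ norm at most $C(\eta^{1/2}+K)(k+1)^{-3}P_{k+1}$. By \eqref{near} and \eqref{conc}, it follows that
\[
\|Z_kb_k\|_{L^2}\ge(0.99-o(1))\frac{\epsilon\eta}{(k+1)^3}P_{k+1}.
\]
Since $\epsilon\eta=16K^3$, \eqref{Z} gives
\[
P_k\ge\frac{14K^3}{(k+1)^3\big(1+C_\theta(k+1)^{-2}\big)}\,P_{k+1}\ge P_{k+1}.
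\]
By induction this holds for all $0\le k<K$, and \eqref{loc} follows. Multiplying these inequalities gives $P_k\le C_\theta(k!)^3(14K^3)^{-k}P_0$. Finally, by \eqref{lam} and Stirling's formula,
\[
e^{\eta\lambda(\eta/k)}P_k\le C\Big(\frac{k!\,e^k}{k^k}\Big)^3\Big(\frac8{14}\Big)^kP_0\le CP_0 .\qedhere
\]
\end{proof}

\subsection{Output of the linear analysis}

Set $\delta=\eta^{-40}/P_0$. Lemma \ref{chain} with $k=K$ gives
\begin{equation}\label{delta}
\delta\le C\eta^{-39}e^{-\eta\lambda(S)}\le e^{-5K}.
\end{equation}
The packet to be inserted is
\begin{equation}\label{packet}
g(z,v)=2\delta\cos(Kz+\eta v_1)\sech^T(v_1)\,\phi(v'),\qquad\text{so that}\quad\wh g(K,\xi)=\delta\wh\psi(\xi).
\end{equation}
Its approximate density $a$ is defined by
\[
a(t,k)=\delta\wh b_k(kt),\qquad a(t,-k)=\overline{a(t,k)}\qquad(1\le k\le K),
\]
and $a(t,k)=0$ for $|k|>K$.

\begin{prop}\label{approx}
The following hold.
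\begin{enumerate}[\rm(i)]
\item $\|a\|_{\cD_1}+\|\wh g\|_\cP\le C\eta^{-33}$.
\item $\|\Tr\wh g+\cK a-a\|_{\cD_2}\le e^{-cS}$.
\item There is $\xi_K$ with $|\xi_K-\eta|\le\eta^{1/2}$ and $|B(a,G)(\infty,0,\xi_K)|\ge\eta^{-41}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By symmetry we consider $\zeta=(k,\xi)$ with $1\le k\le K$. Where $|\xi-\eta|>\eta^{1/2}$, \eqref{crude} and \eqref{loc} bound both weighted quantities by $e^{-c\eta^{1/2}}$.

Where $|\xi-\eta|\le\eta^{1/2}$, we have $w_1(t,\zeta)\le2e^{\eta\lambda(t)}$. Since $\lambda(t)\le\lambda(S)+1/\eta$ and $|\wh\psi|\le\pi$, the bound for $\wh g$ follows from \eqref{delta}. For $a$ we have in addition $\xi=kt$, so $|t-\eta/k|\le\eta^{1/2}/k$. This implies $\beta(t)\le2$ and
\[
\eta|\lambda(t)-\lambda(\eta/k)|\le CK\eta^{-1/2}\log\eta=o(1).
\]
By Lemma \ref{chain}, the weighted value of $a$ is at most $C\eta^7e^{\eta\lambda(\eta/k)}\delta P_k\le C\eta^{-33}$.

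(ii) Let $a^+$ and $g^+$ be the parts of $a$ and $\wh g$ with $k>0$. The parts with $k<0$ are obtained by complex conjugation and $\zeta\mapsto-\zeta$, so it suffices to treat $a^+$ and $g^+$. For $1\le l\le K$ and $s\in\R$, let
\[
H=\delta\wh b_l(ls)\,\frac{\xi-ks}l\,G(\zeta-\zeta'),\qquad \varrho=|ls-\eta|+d .
\]
Put $b_k=0$ for $k\notin[0,K]$. By \eqref{id} and the substitution $\xi'=ls$, the Fourier transform of the equations defining the $b_k$ is
\begin{equation}\label{model}
\delta\wh b_k(\xi)=g^+(\zeta)-\sum_{l=1}^K\int_JH\,ds,\qquad
J=\begin{cases}\R&\text{if }0\le k<l,\\ (-\infty,\xi/k]&\text{if }k=l,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
For $\xi=kt$, the quantity $\Tr g^++\cK a^+$ is the same expression with $J$ replaced by $[T,t]$.

These two domains of integration agree where $\varrho<S/4$. Indeed, there $k>0$, $s>S/2>T$ and $|kt-ls|<s$. By \eqref{id}, $t-s$ then has the sign of $l-k$ whenever $l\ne k$.

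It remains to bound the part where $\varrho\ge S/4$. By \eqref{G}, \eqref{id} and \eqref{loc}, $|H|\le C\eta e^{T-\kappa\varrho/2}$. Since $|\zeta|\le K+\eta+\varrho$, \eqref{crude} gives $\jb\zeta^7W(t,\zeta)|H|\le e^{2T-\kappa\varrho/3}$. Therefore
\begin{equation}\label{tail}
\jb\zeta^7W(t,\zeta)\sum_{l=1}^K\int_{\varrho\ge S/4}|H|\,ds\le e^{-cS},
\end{equation}
which proves (ii).

(iii) If $s<T$, then $\varrho\ge\eta-KT\ge S/4$. So \eqref{model} and \eqref{tail} give
\[
B(a^+,G)(\infty,0,\xi)=\delta\wh b_0(\xi)+O(e^{-cS}).
\]
The negative modes of $a$ contribute the conjugate of this expression at $-\xi$. By \eqref{loc}, that is $O(e^{-cS})$ for $\xi>0$. By Plancherel's identity and \eqref{loc}, some $\xi_K$ with $|\xi_K-\eta|\le\eta^{1/2}$ satisfies $|\wh b_0(\xi_K)|\ge\eta^{-1/4}P_0$. As $\delta P_0=\eta^{-40}$, (iii) follows.
\end{proof}

\section{Nonlinear closure of one cascade}

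We now solve \eqref{VP1} in both directions of time from
\begin{equation}\label{data}
F(T)=\ul F(T)+g ,
\end{equation}
and prove Proposition \ref{step}.

\subsection{Forward evolution on $[T,\infty)$}

\begin{prop}\label{forward}
Equation \eqref{VP1} with data \eqref{data} has a real solution on $[T,\infty)$ such that
\[
\|\wh\rho\|_{\cD_1}+\|\wh F-G\|_\cP\le C\eta^{-33},\qquad
\sup_{t\ge T}\big|\wh F(t,0,\xi_K)-B(a,G)(t,0,\xi_K)\big|\le C\eta^{-60}.
\]
\end{prop}

\begin{proof}
Let $h=\wh{\ul F}(T)-G$ and $\mathcal E=\Tr(G+h)+\Tr\wh g+\cK a-a$. By \eqref{backF} and Lemma \ref{strip},
\[
|h(\zeta)|\le Ce^{-\kappa T-3\kappa|\zeta|},\qquad |(G+h)(\zeta)|\le Ce^{-3\kappa|\zeta|}.
\]
Since $|(k,kt)|\ge T\gg K$, \eqref{crude} and Proposition \ref{approx}(ii) give $\|h\|_\cP+\|\mathcal E\|_{\cD_2}\le e^{-cT}$.

Given $N\in\cY$, define
\[
q=(I-\cK)^{-1}(\mathcal E+\Tr N),\qquad u=h+\wh g+B(a+q,G)+N .
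\]
Then $a+q=\Tr(G+u)$. So the pair $\wh F=G+u$, $\wh\rho=a+q$ solves \eqref{duh} provided that
\begin{equation}\label{fix}
N=B(a+q,u).
\end{equation}
By Proposition \ref{linear}, $q\in\cD_2$ and $u\in\cP$ are affine functions of $N$, with Lipschitz constants at most $C$. On the ball $\|N\|_\cY\le\eta^{-60}$, Proposition \ref{approx}(i) gives
\[
\|q\|_{\cD_2}\le C\eta^{-60},\qquad \|a+q\|_{\cD_1}+\|u\|_\cP\le C\eta^{-33}.
\]
By Proposition \ref{bilinear}, the right side of \eqref{fix} then has $\cY$ norm at most $C\eta^{-64}$, and Lipschitz constant at most $C\eta^{-31}$. Hence \eqref{fix} has a unique solution in the ball. It satisfies $N(t,-\zeta)=\overline{N(t,\zeta)}$, since every operation above preserves this symmetry.

At $\zeta=(0,\xi_K)$ the term $\wh g$ vanishes, and $G$, $h$, $B(q,G)$ and $N$ are at most $C\eta^{-60}$. This gives the second estimate.

It remains to return to three velocity variables. Let $E$ be the field of the density $a+q$, and set $F(t)=F(T)\circ\Phi_{t,T}$. Since $G+u$ decays exponentially in $\zeta$, it is the transform of a $C^1$ function of $(t,z,v_1)$ that is constant along characteristics. The marginal $\int F\,dv'$ is also constant along characteristics, and the two agree at time $T$. Hence $\wh F=G+u$. So the density of $F$ is $a+q$, its zero mode vanishing by neutrality, and $F$ solves \eqref{VP1}.
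\end{proof}

\subsection{Backward evolution on $[0,T]$}

\begin{prop}\label{backward}
Equation \eqref{VP1} with data \eqref{data} has a real solution on $[0,T]$ such that
\[
|\wh\rho(t,k)-\wh{\ul\rho}(t,k)|\le e^{-c\eta-|k|(1+t)/(3S)},\qquad \|F(0)-\ul F(0)\|_{\Omega_{1/(eS)}}\le Ce^{-3K}.
\]
\end{prop}

\begin{proof}
By \eqref{sech}, \eqref{delta} and $\eta/S=K$, we have $\|g\|_{\Omega_{2/S}}\le Ce^{-3K}$. Cauchy's estimate and \eqref{backF} then give
\begin{equation}\label{grad}
\|\nabla F(T)\|_{\Omega_{1/S}}\le C .
\end{equation}

\smallskip\noindent\emph{Step 1: the map.} Let $r(t)=S^{-1}e^{-1/(1+t)}$. We consider continuous functions $\sigma(t,x)$, $0\le t\le T$, that are holomorphic and periodic on $|\Im x|<(1+t)r(t)$, real for real $x$, and of mean zero. Let $|\sigma|_t$ be the supremum of $|\sigma(t,\cdot)|$ on this strip. The mean-zero primitive satisfies $|\pa_x^{-1}\sigma|_t\ls|\sigma|_t$, since it vanishes at a real point.

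Suppose that $\sup_t|\sigma|_t\le T^{-5}$. By \eqref{backE}, the field $\ul E+\pa_x^{-1}\sigma$ satisfies the hypotheses of Lemma \ref{flow}. Its flow $\Phi_{t,T}$ therefore maps $\Omega_{r(t)}$ into $\Omega_{r(T)}\subset\Omega_{1/S}$. Define
\[
F_\sigma(t)=F(T)\circ\Phi_{t,T},\qquad \cT\sigma(t,x)=\int(F_\sigma-\ul F)(t,x-tv_1,v)\,dv .
\]
By Lemma \ref{strip}(b), $\cT\sigma$ is again a function of the above type. Its mean vanishes because $\iint g=0$. A fixed point of $\cT$ gives a solution with $\rho=\ul\rho+\sigma$. Lemmas \ref{strip} and \ref{flow}, with \eqref{grad}, give
\begin{equation}\label{lip}
|\cT\sigma-\cT\tilde\sigma|_t+\|F_\sigma(t)-F_{\tilde\sigma}(t)\|_{\Omega_{r(t)}}\le C_1T\int_t^T|\sigma-\tilde\sigma|_s\,ds,
\end{equation}
where $C_1$ does not depend on $K$.

\smallskip\noindent\emph{Step 2: the density of the packet.} We claim that $|\cT0|_t\le e^{-c_1\eta}$ for some $c_1>0$ independent of $K$. For $\sigma=0$ we have $F_\sigma(t)-\ul F(t)=g\circ\ul\Phi_{t,T}$, where $\ul\Phi$ is the flow of $\ul E$. Thus for real $x$, $\cT0(t,x)$ is the sum of
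\begin{equation}\label{osc}
\delta\int_\R e^{iK(X(T)-TV(T))}\psi(V(T))\,dv_1
\end{equation}
and its conjugate. Here $\dot X=V$, $\dot V=\ul E(s,X)$ and $(X,V)(t)=(x,v_1)$.

Allow $|\Im x|<\kappa/2$ and $0\le\Im v_1\le\kappa/4$. As long as $|\Im V|\le\kappa/2$, we have $|\Im X(s)|\le\frac\kappa2(1+s)$. Since $\ul E$ is real on the real axis, \eqref{backE} then gives $|\Im\dot V|\le\frac\kappa4(1+s)^{-3}$. By continuity, $|\Im V-\Im v_1|\le\kappa/8$ on all of $[t,T]$. Also $|V-v_1|\le1$.

We may therefore move the contour in \eqref{osc} to $\Im v_1=\kappa/4$, where $\Im V(T)\ge\kappa/8$. The resulting integral is holomorphic for $|\Im x|<\kappa/2$. By \eqref{sech} it is bounded by
\[
C\,2^Te^{\kappa K(1+T)-\kappa\eta/8}.
\]
Since $KT=o(\eta)$ and $(1+T)r(T)<\kappa/2$, the claim follows.

\smallskip\noindent\emph{Step 3: contraction.} By \eqref{lip}, $\cT$ has Lipschitz constant $\frac12$ for the norm $\sup_te^{-2C_1T(T-t)}|\sigma|_t$. Consider the ball of radius $2e^{-c_1\eta}$ in this norm. Since $T^2=o(\eta)$, its elements satisfy $|\sigma|_t\le e^{-c_1\eta/2}\le T^{-5}$. By Step 2, $\cT$ maps the ball into itself, and so it has a fixed point $\sigma$.

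The first estimate of the proposition follows because $r(t)>1/(3S)$. For the second, note that $r(0)=1/(eS)$. Apply \eqref{lip} with $\tilde\sigma=0$, and use $\|g\circ\ul\Phi_{0,T}\|_{\Omega_{r(0)}}\le Ce^{-3K}$.
\end{proof}

\subsection{Completion of the single-cascade step}

\begin{proof}[Proof of Proposition \ref{step}]
Let $F_K$ be the solution obtained by joining those of Propositions \ref{forward} and \ref{backward}. It is real, and $F_K-f^0$ is neutral.

For $x\ge0$, the arithmetic--geometric mean inequality gives
\[
(\epsilon x)^{1/3}\le\frac x{3S}+\frac23\sqrt{\epsilon S}=\frac x{3S}+\frac83K .
\]
Hence $\jb x^3e^{\jb{\epsilon x}^{1/3}}\ls S^3e^{8K/3}e^{x/(eS)}$. By Lemma \ref{strip}(a) and Proposition \ref{backward},
\[
\|F_K(0)-\ul F(0)\|_{X_*}\le CS^3e^{-K/3}\to0 .
\]
This is (i).

On $[0,T]$, the bounds in (ii) follow from Proposition \ref{backward}. For $t\ge T$ and $\zeta=(k,kt)$, Proposition \ref{forward} and $\lambda\ge1/\eta$ give
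\[
|\wh\rho_K(t,k)|\le C\eta^{-33}\jb\zeta^{-7}e^{-|\zeta|/\eta}\le C\eta^{-10}\jb\zeta^{-30}.
\]
In the same range, $\jb\zeta^{30}|\wh{\ul\rho}(t,k)|\le e^{-cT}$ by (A1). This proves (ii), and hence (A2) for $F_K$.

The same estimates give the two finiteness conditions in (A1), with a smaller $\kappa_0$. By \eqref{backF} and $|g|\le2\delta\sech(v_1)\phi(v')$, we have $F_K(T)\ge c\sech(v_1)\phi(v')$. The flow changes $v_1$ by a bounded amount, so a bound of this form also holds at time $0$. Thus (A1) holds, and $F_K(\infty)$ exists by Lemma \ref{back}.

Letting $t\to\infty$ in Proposition \ref{forward} gives (iii), and (iii) implies (A3) for large $K$. With Proposition \ref{approx}(iii), the same limit gives
\[
|\wh F_K(\infty,0,\xi_K)|\ge\eta^{-41}-C\eta^{-60}>\xi_K^{-42}.\qedhere
\]
\end{proof}

\section{Infinitely many cascades}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: iteration.} Start from $F^{(0)}=F_*$. Apply Proposition \ref{step} repeatedly, each time with $K$ large enough. We obtain admissible solutions $F^{(j)}$, with densities $\rho^{(j)}$, and numbers $\xi^{(j)}\ge j$ such that
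\begin{gather}
\|F^{(j)}(0)-F^{(j-1)}(0)\|_{X_*}+\|\rho^{(j)}-\rho^{(j-1)}\|_*+\|\rho^{(j)}-\rho^{(j-1)}\|_{C([0,j];C^j)}\le2^{-j}\epsilon,\notag\\
|\wh{F^{(j)}}(\infty,0,\xi^{(i)})|>(\xi^{(i)})^{-42}\qquad(1\le i\le j).\label{keep}
\end{gather}
In \eqref{keep}, the case $i=j$ is part (iv) of the proposition, and the finitely many earlier strict inequalities persist by part (iii).

Thus $F^{(j)}(0)$ converges in $X_*$ to some $F(0)\ge0$, with $F(0)-f^0$ neutral. By \eqref{wavesize}, $\|F(0)-f^0\|_{X_*}\le C_\theta\epsilon$, which is (b). The densities converge to a function $\rho$ that has $\|\rho\|_*\le\epsilon$ and lies in $C([0,R];C^m)$ for all $R$ and $m$.

\smallskip\noindent\emph{Step 2: regularity, scattering and damping.} Let $E$ be the field of $\rho$, and put $F(t)=F(0)\circ\Phi_{t,0}\ge0$. Then $\pa_tF+\mathbf A\cdot\nabla F=0$, where $\mathbf A$ is the divergence-free vector field in \eqref{char}. For integers $m\ge0$, the energy estimate for linear transport reads
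\[
\frac d{dt}\|F\|_{\cX^m}\le C_m\|\mathbf A\|_{W^{m,\infty}}\|F\|_{\cX^m}.
\]
All derivatives of $\mathbf A$ in $(z,v)$ are continuous, and bounded on bounded time intervals. Hence $F\in C([0,R];\cX^m)$ for all $m$. The equation and dominated convergence then give $F\in C^1([0,R];\cX^m)$. Moreover,
\[
\|\mathbf A(t)\|_{W^{19,\infty}}\ls\jb t\sum_{k\ne0}\jb{k,kt}^{19}|\wh\rho(t,k)|\ls\jb t^{-10}\|\rho\|_* .
\]
So $F$ is bounded in $\cX^{19}$, $\pa_tF$ is integrable in $\cX^{18}$, and $F(t)$ converges in $\cX^{18}$ to a limit $F(\infty)$. Also $\|\rho(t)\|_{H^{10}}+\|E(t)\|_{H^{11}}\ls\jb t^{-30}$.

\smallskip\noindent\emph{Step 3: the limit is a solution.} The energy estimate for $F^{(j)}-F$ gives
\[
\sup_{t\ge0}\|F^{(j)}(t)-F(t)\|_{\cX^0}\le C\big(\|F^{(j)}(0)-F(0)\|_{\cX^0}+\|\rho^{(j)}-\rho\|_*\big)\to0 .
\]
Since $\cX^0\subset L^1$, the transforms $\wh{F^{(j)}}$ converge to $\wh F$ uniformly in $t\in[0,\infty]$ and $\zeta$. Hence $\wh\rho(t,k)=\wh F(t,k,kt)$ for $k\neq0$, and $f=F-f^0$ is a real, neutral solution of \eqref{VP}. This proves (a) and (c). From \eqref{keep} we also get
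\begin{equation}\label{final}
|\wh F(\infty,0,\xi^{(i)})|\ge(\xi^{(i)})^{-42}\qquad\text{for all }i\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 4: divergence.} Suppose that (d) fails. Then $f(t_n)$ is bounded in $H^{1000}$ along a sequence $t_n\to\infty$, and $F(\infty)\in H^{1000}$ by Fatou's lemma. Let $U$ be the Fourier transform on $\R^3$ of the $z$-average of $F(\infty)$. The velocity moments give $U\in H^2(\R^3)$. On the unit ball $\mathcal B$ centered at $(\xi,0,0)$, with $\xi\ge2$, Agmon's inequality yields
\[
|\wh F(\infty,0,\xi)|=|U(\xi,0,0)|\ls\|U\|_{L^2(\mathcal B)}^{1/4}\|U\|_{H^2(\mathcal B)}^{3/4}\le C\xi^{-250}.
\]
This contradicts \eqref{final}.
\end{proof}

\appendix
\section{Holomorphic norms and characteristics}

\begin{lem}\label{strip}
Let $0<r,r'\le\frac12$ and $\|h\|_{\Omega_r}<\infty$.
\begin{enumerate}[\rm(a)]
\item For $|\alpha|\le2$ and all $\zeta$,
\[
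r\|\nabla h\|_{\Omega_{r/2}}+e^{r|\zeta|}|\wh h(\zeta)|+\|e^{r|\nabla|}(v^\alpha h)\|_{L^2}\ls\|h\|_{\Omega_r}.
\]
\item For $t\ge0$, the function $x\mapsto\int h(x-tv_1,v)\,dv$ extends holomorphically to $|\Im x|<r(1+t)$, where its modulus is $\ls\|h\|_{\Omega_r}$.
\item If $\Psi,\widetilde\Psi:\Omega_{r'}\to\Omega_r$ are holomorphic, commute with $z\mapsto z+2\pi$, and move $v$ by at most $1$, then
\[
\|h\circ\Psi\|_{\Omega_{r'}}\ls\|h\|_{\Omega_r},\qquad
\|h\circ\Psi-h\circ\widetilde\Psi\|_{\Omega_{r'}}\ls\|\nabla h\|_{\Omega_r}\sup|\Psi-\widetilde\Psi| .
\]
\item $\|f^0\|_{\Omega_{1/2}}\ls\theta^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sum_{n\in\Z^3}\jb n^{-4}<\infty$, the suprema in the definition of $\|h\|_{\Omega_r}$ are summable. So $h$ has an integrable majorant in $\Re v$, and contours may be shifted within $\Omega_r$. Part (a) follows from Cauchy's estimate, a contour shift, and Plancherel's identity on the slices where the imaginary parts are fixed.

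For (b), integrate over $\Im v_1=y$, where $|y|<r$ and $|\Im x-ty|<r$. Such $y$ form an interval, which contains $\Im x/(1+t)$, and the integral does not depend on $y$.

Part (c) follows from the definition and the convexity of $\Omega_r$.

For (d), \eqref{Pen} bounds $v^\alpha f^0$ in $L^2(\R^3+iy)$ for all $y\in[-1,1]^3$. Now apply the mean value inequality on polydiscs of radius $\frac12$.
\end{proof}

\begin{lem}\label{flow}
Let $r(t)\in(0,\frac12]$ be continuous and nondecreasing. Let $E$ be continuous, real for real $x$, and holomorphic on $|\Im x|<(1+t)r(t)$, with $|E|+|\pa_xE|\le(1+t)^{-4}$ there. As long as a characteristic stays in $\Omega_{r(\cdot)}$, it moves by at most $\frac12$, and $y=\max\{|\Im z|,|\Im v_1|\}$ satisfies
\begin{equation}\label{y}
y(s)\le y(t)\exp\Big|\frac1{1+t}-\frac1{1+s}\Big| .
\end{equation}
Consequently:
\begin{enumerate}[\rm(a)]
\item if $r$ is constant, then $\Phi_{t,s}$ maps $\Omega_{r/3}$ into $\Omega_r$ for all $t$ and $s$;
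\item if $r(t)=r_0e^{-1/(1+t)}$ and $t\le s$, then $\Phi_{t,s}$ maps $\Omega_{r(t)}$ into $\Omega_{r(s)}$, and the flows of two such fields satisfy
\[
\sup_{\Omega_{r(t)}}|\Phi_{t,s}-\widetilde\Phi_{t,s}|\ls\int_t^s(1+\tau)\sup_{|\Im x|<(1+\tau)r(\tau)}|E-\widetilde E|(\tau,x)\,d\tau .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Use the maximum norm in $(z,v_1)$. On the convex set $\Omega_{r(t)}$, the vector field in \eqref{char} has size at most $(1+t)^{-3}$ and Lipschitz constant at most $(1+t)^{-2}$. It is real at real points, so its imaginary part is at most $(1+t)^{-2}y$. Gronwall's inequality gives \eqref{y} and the last estimate. The mapping properties follow from \eqref{y} by continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{back}]
Write $\zeta=(k,kt)$, so that $|\zeta|\ge|k|(1+t)/2$. Take the geometric mean of the bounds in (A2) and (A1), with weights $1-\vartheta$ and $\vartheta$. For small $\vartheta>0$ this gives
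\[
|\wh\rho(t,k)|\le2\epsilon\jb\zeta^{-6}e^{-\vartheta\kappa_0|\zeta|}.
\]
Put $r=\vartheta\kappa_0/4$. Summing the Fourier series, we find
\[
|E|+|\pa_xE|\ls\epsilon(1+t)^{-6}e^{-rt}\qquad\text{for }|\Im x|<r(1+t).
\]
This gives \eqref{backE} for $\kappa\le r$.

By Lemmas \ref{flow}(a) and \ref{strip}(c), $F(t)=F(0)\circ\Phi_{t,0}$ has bounded $\Omega_{r/3}$ norm. Equation \eqref{VP1} and Cauchy's estimate then give $\|\pa_tF\|_{\Omega_{r/6}}\le Ce^{-rt}$. The first bound in \eqref{backF} follows for $\kappa\le r/18$. The lower bound follows from (A1), since the flow fixes $v'$ and moves $v_1$ by at most $\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bed} J. Bedrossian, \emph{Nonlinear echoes and Landau damping with insufficient regularity}, Tunisian J. Math. \textbf{3} (2021), 121--205; arXiv:1605.06841.

\bibitem{BM} J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 195--300.

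\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, \emph{Landau damping: paraproducts and Gevrey regularity}, Ann. PDE \textbf{2} (2016), Art.~4.

\bibitem{CM} E. Caglioti and C. Maffei, \emph{Time asymptotics for solutions of Vlasov--Poisson equation in a circle}, J. Stat. Phys. \textbf{92} (1998), 301--323.

\bibitem{DM} Y. Deng and N. Masmoudi, \emph{Long-time instability of the Couette flow in low Gevrey spaces}, Comm. Pure Appl. Math. \textbf{76} (2023), 2804--2887.

\bibitem{GNR} E. Grenier, T. T. Nguyen and I. Rodnianski, \emph{Landau damping for analytic and Gevrey data}, Math. Res. Lett. \textbf{28} (2021), 1679--1702.

\bibitem{HV} H. J. Hwang and J. J. L. Vel\'azquez, \emph{On the existence of exponentially decreasing solutions of the nonlinear Landau damping problem}, Indiana Univ. Math. J. \textbf{58} (2009), 2623--2660.

\bibitem{IPWW} A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, \emph{Nonlinear Landau damping and wave operators in sharp Gevrey spaces}, arXiv:2405.04473.

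\bibitem{Landau} L. D. Landau, \emph{On the vibrations of the electronic plasma}, J. Phys. (USSR) \textbf{10} (1946), 25--34.

\bibitem{Luo} Y. Luo, \emph{Infinitely many plasma echo cascades and Sobolev norm divergence at the Gevrey-3 threshold}, arXiv:2611.25540.

\bibitem{MV} C. Mouhot and C. Villani, \emph{On Landau damping}, Acta Math. \textbf{207} (2011), 29--201.

\bibitem{Penrose} O. Penrose, \emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids \textbf{3} (1960), 258--265.

\bibitem{ZZ} W. Zhao and R. Zi, \emph{Stability of plasma echo growth and the sharp Sobolev stability threshold for the Vlasov--Poisson--Landau equation}, arXiv:2611.20080.

\bibitem{Zil} C. Zillinger, \emph{On echo chains in Landau damping: self-similar solutions and Gevrey 3 as a linear stability threshold}, arXiv:2001.00513.

\end{thebibliography}

\end{document}
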